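\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\spk}{\mathcal{S}^{(PK)}_{k,n}}
\newcommand{\Xb}{\overline{X}(k,n)}

\title{Planar Kinematics: Transfer Matrices, Summation by Parts,\\ and Cyclic Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of Cachazo and Early which identifies the solutions of the generalized scattering equations on planar kinematics with cyclically symmetric configurations of $n$ points in $\mathbb{CP}^{k-1}$. Each ratio of minors in the potential is the trace of a transfer matrix, and a summation by parts shows that the scattering equations make these matrices equal. The argument proves both inclusions for all $k$ and $n$, includes the non-generic configurations, and uses only elementary linear algebra. We then deduce the description of the solutions by roots of unity and the upper bound by Lyndon words.
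\end{abstract}

\section{Introduction}

Cachazo, He and Yuan wrote biadjoint scalar amplitudes as sums over the critical points of a potential on the space of $n$ points in $\mathbb{CP}^1$ \cite{CHY}. Cachazo, Early, Guevara and Mizera extended the construction to the space $X(k,n)$ of $n$ points in $\mathbb{CP}^{k-1}$ \cite{CEGM}. The critical point equations, known as the scattering equations, can seldom be solved in closed form. One exception is \emph{planar kinematics} (PK), introduced in \cite{CHY} for $k=2$ and in \cite{MK} for all $k$, where the potential is
\begin{equation}\label{eq:S}
\spk=\sum_{i=1}^n\log\frac{p_{i-k+1,\ldots,i-1,i}}{p_{i-k+1,\ldots,i-1,i+1}} .
\end{equation}
The $p$'s are maximal minors of a $k\times n$ matrix of homogeneous coordinates, and labels are read modulo $n$.

In \cite{CE}, Cachazo and Early identified the critical points of \eqref{eq:S} with the fixed points of the cyclic shift at which \eqref{eq:S} is defined. Their Theorem 3.3 says that such fixed points are critical. The converse is stated in their introduction and underlies their bound on the number of solutions. We prove both statements here, together with the bound.

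The proof in \cite{CE} passes to the Grassmannian and compares \eqref{eq:S} with the superpotential of Marsh and Rietsch \cite{MR}. It then quotes Karp's description of the critical points of that function \cite[Corollary 3.12]{Karp}. Karp in turn relies on Rietsch's theorem relating the Lie-theoretic mirror to the Peterson variety \cite[Theorem 4.1]{Rietsch}. A direct telescoping calculation for one inclusion is also reported in \cite{CE}, for $k\le7$. Very recently, Chen and Kalashnikov \cite{CK} treated the critical locus of the Grassmannian mirror without Lie theory. They use an induction with Schur and Pl\"ucker identities in a cluster chart, and reach the points outside the chart by scheme-theoretic closure or by mutations.

The proof below needs none of these results and no chart. In Section \ref{sec:fixed} we attach transfer matrices $A_1,\ldots,A_n$ to a configuration and show that, in a suitable gauge, it is a cyclic fixed point exactly when they coincide. The theorem is stated in Section \ref{sec:critical}. In Section \ref{sec:proof} we prove it by showing that the scattering equations also hold exactly when the $A_i$ coincide. In Section \ref{sec:count} we list the solutions by diagonalizing the common matrix.

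Several ingredients are borrowed. The gauge in which the $n$ ratios of minors are equal, and its use to trade the sum of their logarithms for their sum, come from \cite[Section 4]{CE}. Describing a polygon by a linear recurrence is classical, see \cite{MOST}. The covectors $\phi_i$ of Section \ref{sec:proof}, with their triangular pairing against the original vectors, are familiar from the dual polygon \cite{MOST} and the twist map \cite{MS}. A related variational characterization of regular polygons in the real plane is \cite[Lemma 2.8]{Tab}. What we add is the trace identity \eqref{eq:parts} and its use to solve the equations.

\section{Motivation: Cyclic Fixed Points and Transfer Matrices}\label{sec:fixed}

Fix $2\le k\le n-2$. Let $v$ be a complex $k\times n$ matrix of rank $k$ with nonzero columns $v_1,\ldots,v_n$, and put $v_{j+n}=v_j$. As in \cite{CE}, $\Xb$ denotes the set of classes $[v]$ of such matrices under the gauge transformations
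\begin{equation}\label{eq:gauge}
v_j\longmapsto t_j\,g\,v_j,\qquad g\in GL(k),\quad t_j=t_{j+n}\in\mathbb{C}^* .
\end{equation}
The class $[v]$ is a \emph{cyclic fixed point} if the shifted matrix $(v_2,\ldots,v_n,v_1)$ lies in it. We call $v$, or $[v]$, \emph{admissible} if the minors in \eqref{eq:S} are nonzero. Any other minor may vanish.

At a fixed point, a single projective transformation moves every point to the next one. For any admissible $v$ we can at least do this for $k$ consecutive points at a time. Define the $k\times k$ matrices
\[
M_i=(v_{i-k+1},\ldots,v_i),\qquad A_i=M_{i+1}M_i^{-1}.
\]
The \emph{transfer matrix} $A_i$ is characterized by
\begin{equation}\label{eq:A}
A_iv_j=v_{j+1}\qquad\text{for } i-k<j\le i .
\end{equation}
In the basis $v_{i-k+1},\ldots,v_i$, all diagonal entries of $A_i$ vanish except the last, which is the coefficient of $v_i$ in $v_{i+1}$. Cramer's rule therefore gives
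\begin{equation}\label{eq:trace}
a_i:=\tr A_i=\frac{p_{i-k+1,\ldots,i-1,i+1}}{p_{i-k+1,\ldots,i-1,i}},
\qquad\text{so that}\qquad \spk=-\sum_{i=1}^n\log a_i .
\end{equation}
Under \eqref{eq:gauge} these ratios transform as
\begin{equation}\label{eq:scale}
a_i\longmapsto \frac{t_{i+1}}{t_i}\,a_i .
\end{equation}
Call an admissible $v$ \emph{balanced} if $a_1=\cdots=a_n$.

\begin{prop}\label{prop:fixed}
Every admissible class has a balanced representative. If $v$ is balanced, then $[v]$ is a cyclic fixed point if and only if $A_1=\cdots=A_n$.
\end{prop}

\begin{proof}
Choose $a$ with $a^n=a_1\cdots a_n$, and set $t_1=1$ and $t_{i+1}=t_i\,a/a_i$. The $t_i$ have period $n$, and by \eqref{eq:scale} they turn every $a_i$ into $a$.

Now let $v$ be balanced and suppose that $v_{j+1}=t_jgv_j$ for all $j$. Then \eqref{eq:scale} reads $a_{i+1}=(t_{i+1}/t_i)a_i$, so the $t_j$ are all equal. By \eqref{eq:A}, $A_i=t_1g$ for every $i$. Conversely, if every $A_i$ equals $A$, then $v_{j+1}=Av_j$ for all $j$, and $[v]$ is fixed.
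\end{proof}

\section{Critical Points of the PK Potential}\label{sec:critical}

The scattering equations set to zero the derivatives of $\spk$ in affine coordinates for each of the $n$ points. By \eqref{eq:scale}, the product $a_1\cdots a_n=\exp(-\spk)$ is gauge invariant. Hence it is equivalent to ask that $d\spk=0$ at $v$, where $d$ is the differential in all $kn$ matrix entries, and this condition depends only on $[v]$. When it holds, $[v]$ is a \emph{critical point}. Branches of the logarithm and sign conventions for the minors play no role.

To see what to expect, take $k=2$ and a balanced $v$. Its columns satisfy $v_{i+1}=av_i-b_iv_{i-1}$ with $b_i=p_{i,i+1}/p_{i-1,i}$. Moving $v_j$ along itself leaves the potential unchanged. Moving it along $v_{j+1}$ changes the potential at the rate
\[
\frac{p_{j-1,j+1}}{p_{j-1,j}}-\frac{p_{j+1,j+2}}{p_{j,j+2}}-\frac{p_{j-2,j+1}}{p_{j-2,j}}
=a-\frac{b_{j+1}}{a}-\Bigl(a-\frac{b_j}{a}\Bigr)=\frac{b_j-b_{j+1}}{a}.
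\]
The scattering equations thus say that the recurrence is the same at every site. Transfer matrices allow us to reach this conclusion for all $k$ without expanding any minors.

\begin{thm}[Cachazo--Early]\label{thm:main}
An admissible point of $\Xb$ is a critical point of $\spk$ if and only if it is a cyclic fixed point.
\end{thm}

The proof is completed at the end of the next section.

\section{Summation by Parts}\label{sec:proof}

\begin{lem}\label{lem:main}
Let $\mathcal F=\sum_{i=1}^n\tr A_i$. At any $v$ for which all the $M_i$ are invertible, $d\mathcal F=0$ if and only if $A_1=\cdots=A_n$.
\end{lem}

\begin{proof}
Differentiating $A_i=M_{i+1}M_i^{-1}$ gives $dA_i=dM_{i+1}\,M_i^{-1}-A_i\,dM_i\,M_i^{-1}$. Take the trace, and use $M_i^{-1}=M_{i+1}^{-1}A_i$ in the first term:
\[
d\tr A_i=\tr\bigl(M_{i+1}^{-1}A_i\,dM_{i+1}\bigr)-\tr\bigl(M_i^{-1}A_i\,dM_i\bigr).
\]
Summing over a period and shifting the index of the first term, we obtain
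\begin{equation}\label{eq:parts}
d\mathcal F=\sum_{i=1}^n\tr\bigl(M_i^{-1}(A_{i-1}-A_i)\,dM_i\bigr).
\end{equation}
This vanishes if the $A_i$ are equal.

For the converse, let $\phi_i$ be the last row of $M_i^{-1}$, so that
\begin{equation}\label{eq:phi}
\phi_iv_{i-k+1}=\cdots=\phi_iv_{i-1}=0,\qquad \phi_iv_i=1 .
\end{equation}
By \eqref{eq:A}, the difference $A_{i-1}-A_i$ also annihilates $v_{i-k+1},\ldots,v_{i-1}$, and these vectors span $\ker\phi_i$. Hence
\[
M_i^{-1}(A_{i-1}-A_i)=c_i\,\phi_i
\]
for a column vector $c_i$. Label its entries $c_{i,j}$, with $i-k<j\le i$, like the columns of $M_i$. The $i$-th term of \eqref{eq:parts} is then $\phi_i\,dM_i\,c_i=\sum_j c_{i,j}\,\phi_i\,dv_j$. Collecting the coefficient of $dv_j$ gives
\begin{equation}\label{eq:grad}
\frac{\partial\mathcal F}{\partial v_j}=\sum_{i=j}^{j+k-1}c_{i,j}\,\phi_i .
\end{equation}
The covectors $\phi_j,\ldots,\phi_{j+k-1}$ are linearly independent: by \eqref{eq:phi}, their values on $v_j,\ldots,v_{j+k-1}$ form a triangular matrix with ones on the diagonal. Thus $d\mathcal F=0$ forces every $c_{i,j}$ to vanish, and so $A_{i-1}=A_i$ for all $i$.
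\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a balanced representative $v$, with all $a_i=a\ne0$. At this point, for arbitrary variations of the matrix entries, \eqref{eq:trace} gives
\[
d\spk=-\sum_{i=1}^n\frac{da_i}{a_i}=-\frac1a\,d\mathcal F .
\]
By Lemma \ref{lem:main} this vanishes exactly when the $A_i$ are equal. By Proposition \ref{prop:fixed} that happens exactly when $[v]$ is a cyclic fixed point.
\end{proof}

\section{Enumeration of the Critical Points}\label{sec:count}

For a set $\Omega=\{\omega_1,\ldots,\omega_k\}$ of $k$ distinct $n$-th roots of unity, let $v^\Omega$ be the matrix with columns $v^\Omega_j=(\omega_1^j,\ldots,\omega_k^j)^T$. Its class does not depend on the ordering of $\Omega$. A \emph{rotation} of $\Omega$ is a set $\zeta\Omega$ with $\zeta^n=1$.

A binary \emph{Lyndon word} is a word in $0$ and $1$ which is lexicographically strictly smaller than each of its nontrivial cyclic shifts. Let $\mathcal N_{k,n}$ be the number of such words of length $n$ with $k$ ones. Encoding subsets by binary words, we see that $\mathcal N_{k,n}$ counts the rotation classes of sets $\Omega$ which have $n$ members.

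\begin{cor}\label{cor:count}
The map $\Omega\mapsto[v^\Omega]$ is a bijection from the rotation classes of sets $\Omega$ with $\omega_1+\cdots+\omega_k\neq0$ to the critical points of $\spk$. Each of these classes has $n$ members. In particular, the number of critical points is
\[
\frac1n\,\#\{\Omega:\ \omega_1+\cdots+\omega_k\ne0\}\ \le\ \mathcal N_{k,n}.
\]
\end{cor}

\begin{proof}
For $v^\Omega$, each $M_i$ is invertible by Vandermonde's formula, and $A_i=\operatorname{diag}(\omega_1,\ldots,\omega_k)$. By \eqref{eq:trace}, $v^\Omega$ is admissible exactly when $\omega_1+\cdots+\omega_k\ne0$. Its class is fixed, so in that case it is critical.

Conversely, by Theorem \ref{thm:main} and Proposition \ref{prop:fixed}, a critical point has a representative with $v_j=A^jv_0$. The $v_j$ span $\mathbb{C}^k$ and have period $n$, so $A^n=1$, and we may take $A$ diagonal. Since $v_0,Av_0,\ldots,A^{k-1}v_0$ form a basis, the eigenvalues of $A$ are distinct and no entry of $v_0$ is zero. Rescaling the rows makes $v_0=(1,\ldots,1)^T$. Then $v=v^\Omega$, where $\Omega$ is the spectrum of $A$.

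Suppose that two such admissible matrices are related by $v_j^{\Omega'}=t_jgv_j^\Omega$. Both are balanced, so by \eqref{eq:scale} the ratio $t_{j+1}/t_j$ is a constant $\zeta$, and periodicity gives $\zeta^n=1$. Their transfer matrices then satisfy $A'=\zeta gAg^{-1}$, whence $\Omega'=\zeta\Omega$. In the other direction, $t_j=\zeta^j$ carries $v^\Omega$ to $v^{\zeta\Omega}$.

Finally, as observed in \cite{CE}, $\zeta\Omega=\Omega$ implies $(\zeta-1)(\omega_1+\cdots+\omega_k)=0$. A set with nonzero sum therefore has $n$ distinct rotations.
\end{proof}

For example, take $(k,n)=(4,8)$. If $z=e^{2\pi i/8}$, then $1,z,z^2,z^3$ are linearly independent over $\mathbb Q$ and $z^4=-1$. So $\Omega$ sums to zero exactly when it consists of two antipodal pairs. This leaves $\frac18\bigl(\binom84-\binom42\bigr)=8$ critical points, in agreement with the list in \cite[Section 7]{CE}.

\section{Discussions}

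We close with two remarks, neither of which was used above.

First, the result quoted from \cite{Karp} in the original proof follows from the same calculation. For $q\in\mathbb{C}^*$, extend the columns by $v_{j+n}=(-1)^{k-1}q\,v_j$ instead of periodically. When the minors are written with increasing labels in $\{1,\ldots,n\}$, the ratio $a_n$ acquires a factor $q$ and the other ratios acquire none. Thus $\mathcal F$ becomes the superpotential $\mathcal F_q$ of \cite{MR}. The matrices $A_i$ and the terms of \eqref{eq:parts} still have period $n$, so the proof of Lemma \ref{lem:main} is unchanged. It shows that $d\mathcal F_q=0$ exactly when $v_{j+1}=Av_j$ for a single matrix $A$. Equivalently, the row space of $v$ is preserved by $(x_1,\ldots,x_n)\mapsto(x_2,\ldots,x_n,(-1)^{k-1}qx_1)$.

Second, one inclusion extends to all cyclically invariant kinematics, by an argument in the spirit of the principle of symmetric criticality \cite{Palais}. Let $V$ be the row space of $v^\Omega$. The shift acts on the tangent space $\operatorname{Hom}(V,\mathbb{C}^n/V)$ of the Grassmannian with eigenvalues $\omega'/\omega$, where $\omega\in\Omega$ and $\omega'$ is an $n$-th root of unity outside $\Omega$. None of these equals $1$, so every shift-invariant one-form regular at $V$ vanishes there. The particular form of planar kinematics is needed to exclude all other solutions, and this is the role of \eqref{eq:grad}.

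\end{document}
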